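\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\title{Commuting pairs and the rank of disk bundles\\ with normal homogeneous collars}
\author{Claude}
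\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwachh\"ofer and Tapp proved that a cohomogeneity one homogeneous disk bundle which carries an invariant metric of nonnegative sectional curvature with normal homogeneous collar is essentially trivial, unless its rank is $2$, $3$, $4$, $6$ or $8$. We give a short proof. The Gauss equation for a flat orbit forbids certain commuting pairs in the Lie algebra, and such pairs are then built directly from weights and roots, without the classification of symmetric spaces.
\end{abstract}

\section{Introduction}

Since the work of Cheeger \cite{Ch}, gluing two disk bundles has been one of the few ways to produce closed manifolds of nonnegative sectional curvature. In cohomogeneity one, the pieces are the disk bundles of vector bundles
\[
M=G\times_K V\longrightarrow G/K .
\]
Here $K\subset G$ are compact Lie groups, and $V$ is an orthogonal representation of $K$ whose unit sphere is a single orbit $K/H$. An invariant metric on $M$ has a \emph{normal homogeneous collar} if its end is equivariantly isometric to the product of an interval with a normal homogeneous metric on $G/H$. Grove and Ziller \cite{GZ} constructed nonnegatively curved metrics of this kind whenever $\dim V\le 2$.

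In every rank, such metrics exist on the \emph{essentially trivial} bundles \cite{ST1}. These are the bundles that can be written as
\[
(G'\times L)\times_{K'\times L}V\longrightarrow G'/K'
\]
with $L$ alone transitive on the unit sphere. As in \cite{ST1}, the group $G'\times L$ need only be locally isomorphic to the given group $G$. The purpose of this article is to give a short proof of the main theorem of Schwachh\"ofer and Tapp, according to which other examples occur in only five ranks.

\begin{thm}[{\cite[Theorem 1.1]{ST1}}]\label{thm:main}
Suppose that $M=G\times_KV$ has a $G$-invariant metric of nonnegative sectional curvature with normal homogeneous collar. Then $M$ is essentially trivial, or $\dim_\R V\in\{2,3,4,6,8\}$.
\end{thm}

As in \cite{ST1}, it is enough to assume that one principal orbit is totally geodesic and normal homogeneous.

The original proof first derives an inequality for Lie brackets, using Perelman's rigidity theorem and a term by term estimate of a curvature formula from \cite{ST2}. It then determines the possible summands of the isotropy representation of $G/K$ for each transitive action on a sphere. This leads to a symmetric pair, and the classification of symmetric spaces leaves a table with sixteen entries. These are examined in turn, with separate arguments for $F_4$, $E_6$, $E_7$ and $E_8$. That analysis also yields classification results in ranks $3$, $6$ and $8$, which we do not reprove.

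Our proof has two steps. In Section~\ref{sec:curvature}, the Gauss equation for a flat two-dimensional orbit shows that certain elements of the Lie algebra of $G$ cannot commute. In Section~\ref{sec:roots}, we produce commuting elements of just this kind whenever the simple factor of $K$ that is transitive on the sphere fails to give an ideal. The steps are combined in Section~\ref{sec:rank}. Beyond textbook Riemannian geometry and Lie theory, we use only the list of transitive linear actions on spheres.

The division into a curvature obstruction and an algebraic problem comes from \cite{ST1}. So do the subspace $\fm_1$ used below, the final appeal to a differential inequality in Section~\ref{sec:curvature}, and the idea of looking for commuting pairs in copies of $\su(3)$ and $\su(3)\oplus\su(3)$. Theorem~\ref{thm:obstruction} is a qualitative version of \cite[Theorem~3.1]{ST1}. Lemma~\ref{lem:horizontal} is \cite[Lemma~3.2]{ST1}, which we prove by the convexity argument of Verdiani and Ziller \cite{VZ}. Planes spanned by commuting action fields also give the obstruction in \cite{GVWZ}. On the algebraic side, commuting pairs were used to detect ideals by Schwachh\"ofer \cite{S}, and were constructed from root subsystems, for a related condition, by Kerr and Kollross \cite{KK}. Ours are versions of Kostant's cyclic elements \cite{Ko}. In Lemma~\ref{lem:zero} we apply the length minimization of Kempf and Ness \cite{KN} to an invariant polynomial of Elashvili, Kac and Vinberg \cite{EKV}. No result of these papers is assumed.

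\section{A necessary condition from flat orbits}\label{sec:curvature}

Throughout this section, $\dim V\geq 2$ and $M$ carries an invariant metric of nonnegative curvature. We assume that some principal orbit is totally geodesic, and that its metric is induced by an $\Ad$-invariant inner product $Q$ on $\fg$.

Let $D$ be the compact region bounded by this orbit. As for any cohomogeneity one metric, the normal exponential map of the zero section identifies $D$ equivariantly with a normal disk bundle, of radius $r$, say. Let $\pi:D\to G/K$ be the resulting projection, and let $c:[-r,r]\to D$ be a unit speed geodesic which leaves the zero section orthogonally at $c(0)=eK$. Then $c$ lies in $\pi^{-1}(eK)$, meets all orbits orthogonally, and ends on $\partial D$. We take $H$ to be the common stabilizer of the points $c(t)$, $t\ne0$, and write $Q$-orthogonally
\[
\fk=\fh\oplus\fm,\qquad \fg=\fk\oplus\fs .
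\]
Subscripts denote orthogonal projections. Our aim is the following obstruction.

\begin{thm}\label{thm:obstruction}
Let $\fm_1\subset\fm$ be invariant and irreducible under some subgroup of $H$, with $2\dim\fm_1>\dim\fm$. If $X,Y\in\fm_1\oplus\fs$ commute, then $X_\fm$ and $Y_\fm$ are linearly dependent.
\end{thm}

Write $A^*$ for the action field of $A\in\fg$, and define self-adjoint maps $\varphi_t$ of $\fg$ by
\[
\lb A_1^*,A_2^*\rb_{c(t)}=Q(\varphi_tA_1,A_2).
\]
They commute with $\Ad_H$. The kernel of $\varphi_t$ is $\fh$ for $t\neq0$ and $\fk$ for $t=0$, and $\varphi_r$ is the identity on $\fm\oplus\fs$.

\begin{lem}\label{lem:horizontal}
We have $\varphi_tY=Y$ for all $Y\in\fs$ and $t\in(0,r]$.
\end{lem}

\begin{proof}
Regard $Q(Y,\cdot)$ as a covector of $G/K$ at $eK$. Its pullback by $\pi$ is dual to a smooth vector field $\xi\perp c'$ along all of $c$, and
\begin{equation}\label{eq:dual}
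\lb\xi,A^*\rb=Q(Y,A)\qquad\text{for all }A\in\fg .
\end{equation}
For $t\neq0$, the shape operator $S$ of the orbit through $c(t)$ satisfies $(A^*)'=SA^*$ and the Riccati equation $S'+S^2+R(\cdot,c')c'=0$. Differentiating \eqref{eq:dual} gives $\xi'=-S\xi$, and so $\xi''=2S^2\xi+R(\xi,c')c'$. Therefore
\[
\lb\xi,\xi'\rb'=3|\xi'|^2+\lb R(\xi,c')c',\xi\rb\ \geq\ 3|\xi'|^2 .
\]
Since $\partial D$ is totally geodesic, $\xi'(\pm r)=0$, and integration over $[-r,r]$ yields $\xi'=-S\xi=0$. Now $\xi$ and $Y^*$ both solve $J'=SJ$ on $(0,r]$, and they agree at $r$. Hence $\xi=Y^*$, and \eqref{eq:dual} is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By the lemma, $\varphi_t$ restricts to an automorphism of $\fm$ for $t>0$. The intersection $\fm_1\cap\varphi_t\fm_1$ is nonzero for dimension reasons, so it equals $\fm_1$ by irreducibility. By Schur's lemma, the self-adjoint map $\varphi_t$ acts on $\fm_1$ as a scalar $1-h(t)$. The function $h$ is smooth on $[0,r]$, with $h(0)=1$ and $h(r)=0$, and
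\[
\varphi_tU=U-h(t)U_\fm\qquad\text{for }U\in\fm_1\oplus\fs .
\]

Suppose that the theorem fails. After a change of basis in $\fa=\spn(X,Y)$, the vectors $X_\fm,Y_\fm$ are orthonormal. For $t>0$, the orbit of the abelian group $\exp\fa$ through $c(t)$ is a flat immersed surface, on which $X^*$ and $Y^*$ are parallel. As these are commuting Killing fields, its second fundamental form in $M$ is
\[
B(U,W)=\nabla_{U^*}W^*=-\tfrac12\operatorname{grad}\lb U^*,W^*\rb,\qquad U,W\in\fa .
\]
To compute the gradient, put
\[
P(U,W)=[U,W_\fm]+[W,U_\fm]=[U_\fs,W_\fm]+[W_\fs,U_\fm]\in\fs .
\]
The derivative of $\lb U^*,W^*\rb$ along $c$ is $-h'Q(U_\fm,W_\fm)$. Using $[A^*,U^*]=-[A,U]^*$ and the lemma, its derivative in the direction $A^*$ is
\[
-Q([A,U],\varphi_tW)-Q([A,W],\varphi_tU)=h\,Q(A,P(U,W))=h\,\lb A^*,P(U,W)^*\rb .
\]
Thus $2B(U,W)=h'Q(U_\fm,W_\fm)\,c'-h\,P(U,W)^*$, and the Gauss equation becomes
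\[
0\le 4\lb R(X^*,Y^*)Y^*,X^*\rb=4|B(X,Y)|^2-4\lb B(X,X),B(Y,Y)\rb=Ch^2-(h')^2 .
\]
Here, by the lemma again, $C=|P(X,Y)|_Q^2-Q(P(X,X),P(Y,Y))$ does not depend on $t$. Since $h(r)=0$, Gronwall's inequality forces $h\equiv0$. This contradicts $h(0)=1$.
\end{proof}

\section{Roots and commuting pairs}\label{sec:roots}

This section is purely algebraic. Let $\fg$ be a compact Lie algebra with an invariant inner product $Q$, and let $\fl\subset\fg$ be a simple subalgebra with centralizer $\fz$. There is an orthogonal decomposition into $\fl$-modules
\[
\fg=\fl\oplus\fz\oplus\fw,\qquad\fw=[\fl,\fl^\perp],
\]
and $\fl$ is an ideal exactly when $\fw=0$. We say that a two-plane $\sigma\subset\fl$ \emph{lifts} if there are commuting $X,Y\in\fl\oplus\fw$ such that $X_\fl,Y_\fl$ span $\sigma$. This property is preserved by inner automorphisms of $\fl$.

We extend $Q$ bilinearly to $\fg_\C$ and put $|Z|^2=Q(Z,\bar Z)$. An element $Z=X+iY$ is called \emph{normal} if $[Z,\bar Z]=0$, that is, if $X$ and $Y$ commute. Fix a maximal abelian subalgebra $\ft\subset\fl$, with weight spaces
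\[
\fg_\lambda=\{Z\in\fg_\C\mid [A,Z]=iQ(\lambda,A)Z\text{ for all }A\in\ft\},\qquad\lambda\in\ft .
\]
Note that $\fg_\lambda\subset\fl_\C\oplus\fw_\C$ for $\lambda\neq0$. If $E_\alpha\in\fl_\C$ is a unit root vector for a root $\alpha$ of $\fl$, then the invariance of $Q$ gives
\begin{equation}\label{eq:coroot}
[E_\alpha,\bar E_\alpha]=i\alpha .
\end{equation}
The real and imaginary parts of $E_\alpha$ span the \emph{root plane} $\sigma_\alpha\subset\fl$. Roots of $\fl$ of minimal length are called \emph{short}. They form one Weyl group orbit and span $\ft$. Their root vectors generate $\fl_\C$, because any other root is a sum of two short ones. We scale $Q$ so that they have squared length $2$.

\begin{thm}\label{thm:lifting}
Suppose that $\fl$ is not an ideal of $\fg$.
\begin{enumerate}
\item If $\fl$ has two root lengths, or if $\fl=\su(m)$ with $m\ge5$, then the root planes of the short roots lift.
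\item If $\fl=\so(n)=\Lambda^2\R^n$ with $n\geq10$ even, then $\spn(x\wedge v,y\wedge v)$ lifts for all orthonormal $x,y,v\in\R^n$.
\end{enumerate}
\end{thm}

In each part the planes in question are mutually conjugate, so it suffices to lift one. We prepare the proof with two lemmas. The first disposes of the case in which $\fw$ has a zero weight.

\begin{lem}\label{lem:zero}
If the root planes of the short roots do not lift, then $\fg_0\cap\fw_\C=0$.
\end{lem}

\begin{proof}
It suffices to show that $\fg_\alpha=\C E_\alpha$ for each short root $\alpha$. For then $[E_\alpha,\fg_0\cap\fw_\C]\subset\fg_\alpha\cap\fw_\C=0$, so that $\fg_0\cap\fw_\C$ commutes with $\fl$ and must vanish.

Write $E=E_\alpha$, and let $p\geq1$ be the largest integer with $\fg_{p\alpha}\neq0$. The representation theory of $\mathfrak{sl}_2$, applied to $\bigoplus_{j\in\Z}\fg_{j\alpha}$, shows that $[\fg_0,E]=\fg_\alpha$ and that $\ad_E^{2p}:\fg_{-p\alpha}\to\fg_{p\alpha}$ is bijective. Let $N$ be the group of automorphisms generated by $\exp\ad(\fg_0\cap\fg)$. It fixes $\ft$ pointwise. The complex span of the orbit $N\cdot E$ contains $[\fg_0,E]$, so it is all of $\fg_\alpha$. Finally, the choice of $p$ gives
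\begin{equation}\label{eq:moment}
[Z,\bar Z]=[a,\bar a]+[b,\bar b]\in\fg_0\qquad\text{for }Z=a+b\in\fg_\alpha\oplus\fg_{-p\alpha}.
\end{equation}

Suppose that $p=1$. For $g\in N$, the element $Z=gE+\bar E$ is normal by \eqref{eq:coroot} and \eqref{eq:moment}. Its $\fl$-component is $zE+\bar E$, where $z=Q(gE,\bar E)$. If $|z|\neq1$, the real and imaginary parts of this component span $\sigma_\alpha$, and $\sigma_\alpha$ lifts. Hence $|z|=1$, which means that the unit vector $gE$ lies in $\C E$. Thus $\fg_\alpha=\C E$.

It remains to exclude $p\ge2$. On $\fg_\alpha\oplus\fg_{-p\alpha}$, consider the homogeneous polynomial
\[
f(a+b)=Q(\ad_a^{2p}b,\,b).
\]
It is nonzero, since $Q(\ad_E^{2p}\,\cdot\,,\,\cdot\,)$ is a nondegenerate symmetric form on $\fg_{-p\alpha}$. Let $Z=a+b$ maximize $|f|$ on the unit sphere, so that $a\neq0$. For $A\in\fg_0$ and $s\in\R$, the automorphism $\exp(s\ad_A)$ preserves $f$, and hence $|\exp(s\ad_A)Z|\geq1$ by homogeneity. Differentiating at $s=0$, we get
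\[
0=\operatorname{Re}Q([A,Z],\bar Z)=\operatorname{Re}Q(A,[Z,\bar Z])\qquad\text{for all }A\in\fg_0 .
\]
By \eqref{eq:moment}, $Z$ is normal. Since $N\cdot E$ spans $\fg_\alpha$, we can move $Z$ by an element of $N$ so that $Q(a,\bar E)\neq0$. As $-p\alpha$ is not a root of $\fl$, we have $b\in\fw_\C$. So $Z_\fl$ is a nonzero multiple of $E$, and $\sigma_\alpha$ lifts, contrary to the hypothesis.
\end{proof}

Now let $\fl\subset\fg$ be as in either part of Theorem~\ref{thm:lifting}, and assume that $\fg_0\cap\fw_\C=0$. If $\ft'\subset\fz$ is maximal abelian, then $\ft\oplus\ft'$ is maximal abelian in $\fg$, and it preserves $\fl$, $\fz$ and $\fw$. Each root space of $\fg$ is one-dimensional, and so lies in the complexification of one of these three. Accordingly, the roots of $\fg$ fall into three symmetric sets,
\[
\Delta_\fl\sqcup\Delta_\fz\sqcup\Delta_\fw\subset\ft\oplus\ft' .
\]
Here $\Delta_\fl\subset\ft$ is the root system of $\fl$, and $\Delta_\fz\perp\ft$. The set $\Delta_\fw$ is nonempty, and none of its elements is orthogonal to $\ft$. Since $[\fl,\fw]\subset\fw$, we have
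\begin{equation}\label{eq:add}
\alpha\in\Delta_\fl,\quad\beta\in\Delta_\fw,\quad Q(\alpha,\beta)<0\quad\Longrightarrow\quad\alpha+\beta\in\Delta_\fw .
\end{equation}
The set $\Delta_\fl\cup\Delta_\fw$ lies in a single irreducible component $\Delta$ of the root system of $\fg$. This component is not of type $G_2$, whose proper irreducible subsystems have type $A_1$ or $A_2$. So the squared lengths in $\Delta$ lie either in $\{1,2\}$ or in $\{2,4\}$.

\begin{lem}\label{lem:triangle}
In this situation, let $\alpha\in\Delta_\fl$ and $\beta\in\Delta_\fw$ satisfy $|\alpha|^2=|\beta|^2=2$ and $Q(\alpha,\beta)<0$. Then, for any choice of unit root vectors of $\fg$,
\[
Z=E_\alpha+E_\beta+E_{-\alpha-\beta}
\]
is a normal element of $E_\alpha+\fw_\C$. In particular, $\sigma_\alpha$ lifts.
\end{lem}

\begin{proof}
By \eqref{eq:add}, $-\alpha-\beta\in\Delta_\fw$. Any two of the three roots have inner product $-1$, so their difference has squared length $6$ and is not a root. The mixed terms in $[Z,\bar Z]$ therefore vanish. Formula \eqref{eq:coroot} holds for the roots of $\fg$ as well, so the remaining terms add up to $i\alpha+i\beta-i(\alpha+\beta)=0$.
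\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}, part 1]
Suppose that these planes do not lift. By Lemma~\ref{lem:zero}, the preceding discussion applies. Every $\beta\in\Delta_\fw$ has $Q(\alpha,\beta)<0$ for some short root $\alpha$ of $\fl$. So by Lemma~\ref{lem:triangle}, no element of $\Delta_\fw$ has squared length $2$.

Fix such a pair $\alpha,\beta$. If $|\beta|^2=4$, then $Q(\alpha,\beta)=-2$, and $\alpha+\beta\in\Delta_\fw$ has squared length $2$, which is impossible. So $|\beta|^2=1$ and $Q(\alpha,\beta)=-1$. No root in $\Delta$ is then longer than $\alpha$, and hence $\fl=\su(m)$, with roots $\theta_i-\theta_j$.

Reflecting $\alpha$ in $\beta^\perp$ gives the root $\gamma=\alpha+2\beta$. It is orthogonal to $\alpha$ and has squared length $2$, so it lies in $\Delta_\fl$ or $\Delta_\fz$. After renumbering, $\alpha=\theta_1-\theta_2$, and either $\gamma=\theta_3-\theta_4$ or $\gamma\perp\ft$. Since $m\ge5$, there is a root $\delta=\theta_1-\theta_5$, and
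\[
\frac{2Q(\beta,\delta)}{|\delta|^2}=\frac{Q(\gamma-\alpha,\delta)}{2}=-\frac12 .
\]
This is a contradiction, because the left side is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}, part 2]
Let $n=2k$, and let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$. The action of $\fl$ on $\fg$ integrates to an action of $Spin(n)$ by automorphisms. Let $\fg^+\supset\fl$ be the subalgebra fixed by $-1\in Spin(n)$. Then $SO(n)$ acts on $\fg^+$.

\medskip\noindent
\emph{Case 1: $\fw\cap\fg^+\neq0$.} We reduce to part 1. The diagonal matrices in $SO(n)$ are commuting involutions, so they have a common eigenvector $w\in\fw\cap\fg^+$. There is a set of indices $I$ such that $\operatorname{diag}(d_1,\dots,d_n)$ multiplies $w$ by $\prod_{s\in I}d_s$. Since $w\notin\fz$, we can choose $i,j$ with $[e_i\wedge e_j,w]\neq0$. Among the other $n-2$ indices, there are three which all lie in $I$ or all lie outside $I$. Let $\Gamma\cong\Z_2\times\Z_2$ consist of the diagonal matrices in $SO(n)$ which change signs only at these three indices. Then $\Gamma$ fixes $w$.

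Let $\fg'\subset\fg^+$ be the fixed subalgebra of $\Gamma$. Then $\fl'=\fg'\cap\fl$ is the $\so(n-3)$ belonging to the remaining indices. It is not an ideal of $\fg'$, since $e_i\wedge e_j\in\fl'$, $w\in\fg'$ and $0\neq[e_i\wedge e_j,w]\in\fw$. As $n-3\geq7$ is odd, $\fl'$ has two root lengths, and its short root planes have the form $\spn(x\wedge v,y\wedge v)$. By part 1, they lift for the pair $\fl'\subset\fg'$. The orthogonal complement of $\fl'$ in $\fg'$ is $\fg'\cap\fl^\perp$, so the space $\fw'=[\fl',\fg'\cap\fl^\perp]$ of that pair lies in $\fw$. Hence these planes also lift for $\fl\subset\fg$.

\medskip\noindent
\emph{Case 2: $\fw\cap\fg^+=0$.} Take $\ft$ to be spanned by the $e_{2j-1}\wedge e_{2j}$, and let $\theta_j\in\ft$ be the weight of $u_j=e_{2j-1}-ie_{2j}\in\C^n$. The roots of $\fl$ are $\pm\theta_i\pm\theta_j$, and $\theta_1,\dots,\theta_k$ are orthonormal. Since $-1\in Spin(n)$ acts on $\fw$ as $-\mathrm{Id}$, all coordinates of all weights of $\fw_\C$ lie in $\frac12+\Z$. In particular $\fg_0\cap\fw_\C=0$, so \eqref{eq:add} and Lemma~\ref{lem:triangle} are available.

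Choose $\beta\in\Delta_\fw$ with $|\beta_\ft|$ minimal. All coordinates of $\beta_\ft$ are $\pm\frac12$. Otherwise some $\rho\in\Delta_\fl$ would have $Q(\rho,\beta)\le-2$, and $\rho+\beta\in\Delta_\fw$ would have a shorter $\ft$-component. After replacing some $e_{2j}$ by $-e_{2j}$, we may assume that
\[
\beta_\ft=-\tfrac12(\theta_1+\dots+\theta_k).
\]
For $\alpha=\theta_1+\theta_2$ we have $Q(\alpha,\beta)=-1$, so $2/|\beta|^2$ is an integer. As $|\beta|^2\geq k/4>1$, it follows that $|\beta|^2=2$.

Since $k\ge5$, the Weyl group of $\fl$ contains the element which changes the signs of $\theta_2,\dots,\theta_5$. It carries $\alpha$ and $\beta$ to
\[
\alpha'=\theta_1-\theta_2\in\Delta_\fl,\qquad\beta'=\beta+\theta_2+\theta_3+\theta_4+\theta_5\in\Delta_\fw,
\]
and both of these are orthogonal to $\alpha$ and to $\beta$. Lemma~\ref{lem:triangle} provides normal elements $Z$ and $Z'$ for the mutually orthogonal triples
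\[
T=\{\alpha,\beta,-\alpha-\beta\},\qquad T'=\{\alpha',\beta',-\alpha'-\beta'\}.
\]
If $\rho\in T$ and $\rho'\in T'$, then $\rho-\rho'$ is not a root, because any $\delta\in T\setminus\{\rho\}$ has $2Q(\delta,\rho-\rho')/|\rho-\rho'|^2=-\frac12$. Hence $[Z,\bar Z']=[Z',\bar Z]=0$, and $Z+Z'$ is normal.

We are free to take $E_\alpha=\kappa\,u_1\wedge u_2$ and $E_{\alpha'}=\kappa\,u_1\wedge\bar u_2$, with the same normalizing constant $\kappa>0$. Then
\[
Z+Z'\in 2\kappa\,(e_1-ie_2)\wedge e_3+\fw_\C ,
\]
and so $\spn(e_1\wedge e_3,e_2\wedge e_3)$ lifts.
\end{proof}

\section{The rank of bundles with normal homogeneous collar}\label{sec:rank}

In this last section we combine Theorems~\ref{thm:obstruction} and \ref{thm:lifting}. By the classification of Montgomery, Samelson and Borel (\cite{MS,Bo1,Bo2}; see \cite[7.13]{Be}), a compact connected subgroup of $SO(n)$ which is transitive on $S^{n-1}$ is conjugate in $O(n)$ to one of the following:
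\begin{gather*}
SO(n);\qquad SU(m),\ U(m)\quad(n=2m);\\
Sp(m),\ Sp(m)\cdot U(1),\ Sp(m)\cdot Sp(1)\quad(n=4m);\\
G_2\quad(n=7);\qquad Spin(7)\quad(n=8);\qquad Spin(9)\quad(n=16).
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\dim V$. If $n=1$, then $M=(G\times O(1))\times_{K\times O(1)}V$ is essentially trivial. So let $n\geq5$ and $n\neq6,8$, and use the notation of Section~\ref{sec:curvature}.

By the list above, $\fk$ has a simple ideal $\fl$ whose connected subgroup $L\subset K$ is transitive on the unit sphere. Put $\fh_0=\fh\cap\fl$. Table~\ref{tab} shows the possibilities, together with an intermediate subalgebra $\fh_0\subset\fh_1\subset\fl$ and its orthogonal complement $\fm_1$ in $\fl$. The action of $\fh_0$ on $\fm_1$ is the spin representation in the last row and the standard one in the others (cf.\ \cite{Z}). In each row it is irreducible and nontrivial, and $2\dim\fm_1>n-1=\dim\fm$.

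\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fl$ & $n$ & $\fh_0$ & $\fh_1$ & $\fm_1$\\
\hline
$\so(n)$ & $5$, $7$ or $\geq9$ & $\so(n-1)$ & $\so(n-1)$ & $\R^{n-1}$\\
$\su(m)$ & $2m\geq10$ & $\su(m-1)$ & $\mathfrak u(m-1)$ & $\C^{m-1}$\\
$\mathfrak{sp}(m)$ & $4m\geq12$ & $\mathfrak{sp}(m-1)$ & $\mathfrak{sp}(1)\oplus\mathfrak{sp}(m-1)$ & $\mathbb H^{m-1}$\\
$\fg_2$ & $7$ & $\su(3)$ & $\su(3)$ & $\C^3$\\
$\so(9)$ & $16$ & $\mathfrak{spin}(7)$ & $\so(8)$ & $\R^8$\\
\hline
\end{tabular}
\caption{Simple Lie algebras acting transitively on $S^{n-1}$, for $n\geq5$ and $n\neq6,8$.}
\label{tab}
\end{table}

Since $\fm_1=[\fh_0,\fm_1]$ and $[\fh_0,\fh]\subset\fh_0\perp\fm_1$, the invariance of $Q$ gives $\fm_1\perp\fh$. Thus $\fm_1\subset\fm$, and Theorem~\ref{thm:obstruction} applies to $\fm_1$. Moreover, $\fk\subset\fl\oplus\fz$ because $\fl$ is an ideal of $\fk$, and therefore $\fw\subset\fs$. We conclude that \emph{no plane in $\fm_1$ lifts}.

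On the other hand, $\fm_1$ always contains one of the planes of Theorem~\ref{thm:lifting}. In the first and last rows, $\fm_1$ consists of all $x\wedge v$ for a fixed unit vector $v$, and so contains a plane $\spn(x\wedge v,y\wedge v)$. For the odd orthogonal algebras this is a short root plane, and the even ones fall under part 2. For $\su(m)$ and $\mathfrak{sp}(m)$, the space $\fm_1$ contains the plane of the short root $\theta_1-\theta_2$. For $\fg_2$, it is the sum of all short root planes. By Theorem~\ref{thm:lifting}, $\fl$ must be an ideal of $\fg$.

Suppose that $G$ is connected, and let $G'$ be the identity component of the centralizer of $L$. Multiplication $G'\times L\to G$ is then a finite covering. The preimage of $K$ contains $\{1\}\times L$, and so has the form $K'\times L$. Hence
\[
M=(G'\times L)\times_{K'\times L}V
\]
is essentially trivial. If $G$ is disconnected, $M$ consists of finitely many copies of the bundle given by the identity component, and we add a finite factor to $G'$.
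\end{proof}

\begin{rem}
Both parts of Theorem~\ref{thm:lifting} use a fifth coordinate $\theta_5$, and this is where the ranks $6$ and $8$ escape. For $\su(4)\subset\so(7)$, the root $\theta_1-\theta_5$ is missing. For $\so(6)\subset\su(5)$, and for $\so(8)\subset\so(9)$ embedded by a spin representation, the sign change which produces $T'$ is missing. These three pairs give examples in \cite[Theorems 1.2 and 1.3]{ST1}.
\end{rem}

\end{document}
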